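# The sharp inversion theorem for $q$-Manin matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chervov, Falqui, Rubtsov and Silantyev proved that a right invertible $q$-Manin matrix with left invertible $q$-determinant has a two-sided inverse, which is $q^{-1}$-Manin. We arrange the compound matrices of an $n\times n$ $q$-Manin matrix and their transposes in a chain of length $2n-1$. We prove that the same conclusion holds whenever any member of the chain is right invertible and any later member is left invertible. The theorem holds for Manin matrices of all quadratic Frobenius algebras, over any field. It is optimal: for every size and all deformation parameters, every pattern of one-sided invertibility that it permits occurs. In particular, an invertible $q$-Manin matrix need not have a left invertible determinant. This answers a question of the same authors.

## 1. Introduction

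### Setting

Fix a field $K$ and an integer $n\ge2$. Algebras are unital associative $K$-algebras, and *invertible* means two-sided invertible.

A quadratic algebra $A$ is generated by a finite-dimensional space $A_1$, with relation space $Q_A\subseteq A_1\otimes A_1$. It is *Frobenius of degree $n$* if $A_k=0$ for $k>n$, $\dim A_n=1$, and all multiplication pairings $A_{n-k}\times A_k\to A_n$ are perfect.

Let $A,B$ be two such algebras. Choose bases $(x_I)$ of each $A_k$ and $(y_J)$ of each $B_k$, written $(x_i)$ and $(y_j)$ in degree one. Following Manin [Ma] and Silantyev [Si], a matrix $M$ over an algebra $R$ is *$(A,B)$-Manin* if
$$\mu(y_j)=\sum_i x_i\otimes M_{ij}$$
defines an algebra homomorphism $\mu:B\to A\otimes R$. Its *compound matrices* $C_k$ are defined by
$$\mu(y_J)=\sum_I x_I\otimes (C_k)_{IJ}\qquad(y_J\in B_k).$$
Thus $C_1=M$, and $C_n$ is an element of $R$, denoted $\det M$.

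The main example is $A=\Lambda_{\mathbf p}$, $B=\Lambda_{\mathbf q}$, where
$$\Lambda_{\mathbf p}=K\langle x_1,\dots,x_n\rangle\big/\big(x_i^2,\ x_ix_j+p_{ij}x_jx_i\ (i<j)\big),\qquad p_{ij}\in K^\times,$$
with the basis of increasing monomials. This gives the multiparameter Manin matrices. If $p_{ij}=q_{ij}=q$ for all $i<j$, they are the $q$-Manin matrices, and $C_k$ is the matrix of $k\times k$ $q$-minors [CFRS, Propositions 2.1 and 3.2]. For $q=1$ we call them *ordinary* Manin matrices. The quadratic duals of Koszul Artin–Schelter regular algebras give further examples [Sm].

### Previous results

The inversion theorem [CFRS, Theorem 4.7], on which the Schur complement and Sylvester theorems of that paper rest, is the following.

> If a $q$-Manin matrix $M$ is right invertible and $\det_qM$ is left invertible, then $M$ is invertible and $M^{-1}$ is $q^{-1}$-Manin.

The same paper shows that the determinant hypothesis can be replaced by left invertibility of $C_2$ (§5.5), and that it follows from invertibility of the transpose $M^\top$ (Remark 4.2). Jing, Liu and Zhang [JLZ, Proposition 3.4] extended the theorem to multiparameter matrices, assuming $M$ and $\det M$ invertible. The recent paper [BR] uses the one-parameter theorem under these same two assumptions. All these criteria assume an inverse of the generating matrix.

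Invertibility of the determinant alone is not enough, as the left quantum groups of [RT, LT] show. In the other direction, [CFRS, Remark 4.3] asks whether invertibility of $M$ implies left invertibility of $\det_qM$. I know of no previous answer.

### New results

Define the chain
$$(X_1,\dots,X_{2n-1})=\big(M,\ C_2,\ \dots,\ C_{n-1},\ \det M,\ C_{n-1}^\top,\ \dots,\ C_2^\top,\ M^\top\big).$$

**Theorem 1.** *Let $A,B$ be quadratic Frobenius algebras of degree $n$, and let $M$ be an $(A,B)$-Manin matrix over any algebra $R$.*

*(a) If $X_i$ is right invertible, so is $X_{i+1}$. If $X_{i+1}$ is left invertible, so is $X_i$.*

*(b) The following are equivalent.*

1. *For some $i<j$, $X_i$ is right invertible and $X_j$ is left invertible.*
2. *For some $i<j$, $X_i$ is right invertible and $X_j$ annihilates no nonzero column over $R$.*
3. *All of $X_1,\dots,X_{2n-1}$ are invertible.*
4. *$M$ is invertible and $M^{-1}$ is $(B^{\rm op},A^{\rm op})$-Manin.*

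Passing to $\Lambda_{\mathbf p}^{\rm op}$ inverts all the parameters. So for $q$-Manin matrices, condition 4 says that $M^{-1}$ is $q^{-1}$-Manin. The theorems of [CFRS] and [JLZ] are the case $(i,j)=(1,n)$ for Grassmann algebras.

Theorem 1 needs no hypothesis on $M$ or on $\det M$. For $n=4$, for instance, a right inverse of the matrix of $2\times2$ minors and a left inverse of the matrix of $3\times3$ minors suffice.

Let $\rho(M)$ be the least $i$ such that $X_i$ is right invertible, or $2n$ if there is none. Let $\lambda(M)$ be the greatest $j$ such that $X_j$ is left invertible, or $0$ if there is none. By part (a), these two numbers record which one-sided inverses exist along the whole chain.

**Theorem 2.** *Fix any $K$, any $n\ge2$ and any parameters $\mathbf p,\mathbf q$. The pairs $(\rho(M),\lambda(M))$ attained by $(\Lambda_{\mathbf p},\Lambda_{\mathbf q})$-Manin matrices are exactly $(1,2n-1)$ and the pairs*
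$$(\rho,\lambda)\quad\text{with}\quad 1\le\rho\le2n,\quad 0\le\lambda\le2n-1,\quad \lambda\le\rho .$$
*In particular, each $X_k$ can be the only invertible member of the chain.*

Hence every valid implication among these $4n-2$ invertibility conditions follows from Theorem 1. The pair $(1,1)$ answers the question of [CFRS].

**Corollary 3.** *For every $n\ge2$ and $q\ne0$ there is an invertible $n\times n$ $q$-Manin matrix whose $q$-determinant is not left invertible and whose inverse is not $q^{-1}$-Manin.*

For $q=1$, it is stated in [CF, §4.2, Theorem 1] and [CFR, §2.1] that a two-sided inverse of a Manin matrix is Manin. Corollary 3 shows that over arbitrary rings this statement needs an extra hypothesis, such as invertibility of the determinant. Example 7 is a $2\times2$ counterexample that can be checked by hand.

## 2. Proof of Theorem 1

Let $W$ be a left $R$-module. A matrix over $R$ acts on columns with entries in $W$. We call it injective, surjective or bijective *on $W$* accordingly.

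Put $F=B\otimes W$ and $T=A\otimes W$, graded by the first factor. Then $F$ is a free left $B$-module. The space $T$ is a $(B,A)$-bimodule, with
$$y_j(a\otimes w)=\sum_i x_ia\otimes M_{ij}w,\qquad (a\otimes w)a'=aa'\otimes w .$$
Consider the $B$-linear map
$$\varphi:F\to T,\qquad \varphi(b\otimes w)=b(1\otimes w).$$
Its degree $k$ part $\varphi_k$ is the action of $C_k$ on $W$.

The key step uses only that $A$ and $B$ are quadratic.

**Lemma 4.** *Let $k\ge1$.*

*(a) If $\varphi_k$ is surjective, so is $\varphi_{k+1}$.*

*(b) If $\varphi_k$ and $\varphi_{k+1}$ are bijective, so is $\varphi_{k+2}$.*

*Proof.* (a) If $T_k=B_kT_0$, then
$$T_{k+1}=T_kA_1=B_1(B_{k-1}T_0A_1)\subseteq B_1T_k=B_{k+1}T_0 .$$

(b) By (a), it suffices to construct a linear map $\theta:T_{k+2}\to F_{k+2}$ with $\theta\varphi_{k+2}=\mathrm{id}$. Since $B$ and $A$ are quadratic, multiplication gives presentations
$$F_{k+1}=(B_1\otimes F_k)\Big/\operatorname{span}\Big\{\sum y\otimes y'g\ :\ \sum y\otimes y'\in Q_B,\ g\in F_{k-1}\Big\},\tag{1}$$
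$$T_{k+2}=(T_{k+1}\otimes A_1)\Big/\operatorname{span}\Big\{\sum tx\otimes x'\ :\ \sum x\otimes x'\in Q_A,\ t\in T_k\Big\}.\tag{2}$$

For $x\in A_1$ and $f$ in $F_{k-1}$ or $F_k$, define
$$f*x=\varphi^{-1}\big(\varphi(f)x\big).$$
For $g\in F_{k-1}$, $y\in B_1$ and $\sum x\otimes x'\in Q_A$, we have
$$(yg)*x=y(g*x),\qquad \sum (g*x)*x'=0 .\tag{3}$$
Indeed, both identities hold after applying the injective map $\varphi_{k+1}$.

Extend $*$ to $F_{k+1}$ by
$$(yf)*x=y(f*x)\qquad(y\in B_1,\ f\in F_k).\tag{4}$$
This is well defined by (1), because for $\sum y\otimes y'\in Q_B$ and $g\in F_{k-1}$, (3) gives
$$\sum y\big((y'g)*x\big)=\sum yy'(g*x)=0 .$$

Now define
$$\theta\big(\varphi(f)x\big)=f*x\qquad(f\in F_{k+1},\ x\in A_1).$$
We check that this respects the relations in (2). The space $T_k$ is spanned by the elements $t=\varphi(yg)$ with $y\in B_1$ and $g\in F_{k-1}$. For such $t$ we have $tx=\varphi((yg)*x)$. By (3) and (4), the relation $\sum tx\otimes x'$ is sent to
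$$\sum\big((yg)*x\big)*x'=\sum\big(y(g*x)\big)*x'=y\sum(g*x)*x'=0 .$$
So $\theta$ is well defined.

Finally, $T_{k+1}=T_kA_1$ shows that $F_{k+1}$ is spanned by the elements $f*x$ with $f\in F_k$. Hence $F_{k+2}$ is spanned by the elements $y(f*x)$. On these,
$$\theta\varphi\big(y(f*x)\big)=\theta\big(\varphi(yf)x\big)=(yf)*x=y(f*x).\qquad\square$$

We need two further facts.

**Duality.** The map $\mu$ is also a homomorphism $B^{\rm op}\to A^{\rm op}\otimes R^{\rm op}$. So $M$, viewed over $R^{\rm op}$, is $(A^{\rm op},B^{\rm op})$-Manin. With the same bases, its chain $X_i^{\rm op}$ has the same entries as $X_i$.

The space $W^*=\operatorname{Hom}_K(W,K)$ is a left $R^{\rm op}$-module, and the linear dual of $X_i$ on $W$ is $X_{2n-i}^{\rm op}$ on $W^*$. Duality therefore reverses the chain and exchanges injectivity with surjectivity. Similarly,
$$X_i\text{ is left invertible over }R\iff X_{2n-i}^{\rm op}\text{ is right invertible over }R^{\rm op},\tag{5}$$
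and the same holds with left and right exchanged.

**The Laplace identity** (cf. [Ma]). For $1\le k<n$, let $P_k$ and $P_k'$ be the matrices of the pairings $A_{n-k}\times A_k\to A_n$ and $B_{n-k}\times B_k\to B_n$. They are invertible matrices over $K$. Expanding $\mu(b)\mu(b')=\mu(bb')$ for basis elements $b\in B_{n-k}$ and $b'\in B_k$, and using $C_{n-k}^\top=X_{n+k}$, gives
$$X_{n+k}\,P_k\,X_k=P_k'\,\det M .\tag{6}$$

**Proposition 5.** *The following hold on every left $R$-module $W$.*

*(a) If $X_i$ is surjective, so is $X_{i+1}$. If $X_{i+1}$ is injective, so is $X_i$.*

*(b) If $X_i$ is surjective and $X_j$ is injective for some $i<j$, then all members of the chain are bijective.*

*Proof.* (a) By duality we may assume $i<n$. The first claim is Lemma 4(a). For the second, let $f\in\ker\varphi_i$. Then $B_1f\subseteq\ker\varphi_{i+1}=0$, so $B_{n-i}f=0$. Since the pairing $B_{n-i}\times B_i\to B_n$ is perfect, $f=0$.

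(b) By (a), $X_i$ and $X_{i+1}$ are bijective. By duality we may assume $i<n$. Repeated use of Lemma 4(b) shows that $X_i,\dots,X_n$ are bijective. In particular $X_{n-1}$ and $\det M$ are bijective, so (6) with $k=n-1$ shows that $X_{2n-1}$ is bijective. By (a), all of $X_n,\dots,X_{2n-1}$ are bijective. Now (6) shows that $X_k$ is bijective for every $k<n$. $\square$

*Proof of Theorem 1.* A matrix is right invertible exactly when it is surjective on $W=R$. It is invertible exactly when it is bijective on $R$. So part (a) follows from Proposition 5(a) and (5). In part (b), the implications $3\Rightarrow1\Rightarrow2$ are clear, and $2\Rightarrow3$ is Proposition 5(b).

To treat condition 4, suppose that $M$ has an inverse $N$. The map
$$G:B_1^{\otimes2}\otimes R\to A_1^{\otimes2}\otimes R,\qquad y_j\otimes y_l\otimes r\mapsto\sum_{i,k}x_i\otimes x_k\otimes M_{ij}M_{kl}\,r$$
is bijective, with inverse
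$$x_i\otimes x_k\otimes r\mapsto\sum_{j,l}y_j\otimes y_l\otimes N_{lk}N_{ji}\,r .$$
It maps $Q_B\otimes R$ into $Q_A\otimes R$ and induces $C_2$ on the quotients. Hence $C_2$ is injective on $R$ if and only if
$$G^{-1}(Q_A\otimes R)\subseteq Q_B\otimes R .$$
This inclusion says that $x_i\mapsto\sum_jy_j\otimes N_{ji}$ defines a homomorphism $A\to B\otimes R^{\rm op}$. Equivalently, it defines a homomorphism $A^{\rm op}\to B^{\rm op}\otimes R$, which means that $N$ is $(B^{\rm op},A^{\rm op})$-Manin. This proves $3\Rightarrow4$, and also $4\Rightarrow2$ with $(i,j)=(1,2)$. $\square$

Theorem 1 has the following consequence, which we use repeatedly:
$$\text{if } X_k \text{ is invertible and some } X_l \text{ is not, then } (\rho(M),\lambda(M))=(k,k).\tag{7}$$

## 3. Two explicit examples

In Sections 3 and 4 all Manin matrices are ordinary. Their relations are
$$[M_{ij},M_{kj}]=0,\qquad [M_{ij},M_{kl}]=[M_{kj},M_{il}].\tag{8}$$
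These hold whenever entries in different rows commute (the Cartier–Foata condition).

Let $L$ be the Leavitt algebra [Le], with generators $s_1,s_2,t_1,t_2$ and relations
$$t_is_j=\delta_{ij},\qquad s_1t_1+s_2t_2=1 .$$
It is nonzero, since it acts on any nonzero vector space $H$ with $H\cong H\oplus H$. Put $R=L\otimes L$, and use primes for generators of the second factor. The relations show that
$$g=s_1t_1'+s_2t_2'\quad\text{is invertible, with}\quad g^{-1}=t_1s_1'+t_2s_2' .$$

**Example 6 (only the determinant is invertible).** Let
$$M=\begin{pmatrix}s_1&s_2\\-t_2'&t_1'\end{pmatrix}\oplus I_{n-2}.$$
This is a Manin matrix with $\det M=g$. The equation $s_1z_1+s_2z_2=0$ forces $z_1=z_2=0$, so the second standard column is not in the image of $M$. Thus $M$ is not invertible, and (7) gives $(\rho,\lambda)=(n,n)$.

**Example 7 (only the matrix is invertible).** Put
$$(\sigma_1,\sigma_2,\sigma_3)=(s_1,\ s_2s_1,\ s_2^2),\qquad(\tau_1,\tau_2,\tau_3)=(t_1,\ t_1t_2,\ t_2^2).$$
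Then $\tau_i\sigma_j=\delta_{ij}$ and $\sum_i\sigma_i\tau_i=1$. Define the Manin matrix
$$M=\begin{pmatrix}a&b\\-t_2'&t_1'\end{pmatrix},\qquad a=\sigma_1t_1+\sigma_2t_2,\quad b=\sigma_2t_1+\sigma_3t_2 .$$
Its first row is the map $R^2\to R$ given by
$$(z_1,z_2)\mapsto\sigma_1(t_1z_1)+\sigma_2(t_2z_1+t_1z_2)+\sigma_3(t_2z_2).$$
The four elements $t_iz_j$ can be prescribed arbitrarily, and they determine $z_1,z_2$. So this map is surjective, with kernel $\{(-s_2h,s_1h):h\in R\}$. The second row sends $(-s_2h,s_1h)$ to $gh$, so it maps this kernel bijectively onto $R$. Hence $M$ is invertible.

Now let $z=s_2s_1'-s_1s_2'$. It is nonzero because $t_2t_1'z=1$. But
$$(\det M)\,z=(at_1'+bt_2')z=as_2-bs_1=\sigma_2-\sigma_2=0 .$$
So $\det M$ is not left invertible.

One can also see directly that $M^{-1}$ is not Manin. Its second column has entries $-s_2g^{-1}$ and $s_1g^{-1}$. Since $g^{-1}s_i=s_i'$,
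$$[s_2g^{-1},\,s_1g^{-1}]=zg^{-1}\ne0 .$$

For $K=\mathbb C$, one can take the $s_i$ to be isometries of $\ell^2$ and $t_i=s_i^*$. The example then consists of bounded operators on $\ell^2\otimes\ell^2$.

## 4. Making a single compound invertible

Fix $1\le k<n$. Let $\mathcal M$ be the graded algebra generated by $n^2$ symbols $M_{ij}$ subject to (8). We construct an $\mathcal M$-module on which $C_k$ is bijective and $C_{k+1}$ is not injective.

**Lemma 8.** *If $r$ is a row over $\mathcal M$ and $rC_k=0$, then $r=0$.*

*Proof.* The substitution $M_{ij}\mapsto M_{ij}+\delta_{ij}$ preserves (8), so it defines an automorphism $\omega$ of $\mathcal M$. The matrix $\omega(C_k)$ is the identity plus terms of positive degree. If $r\neq0$, the lowest nonzero homogeneous part of $\omega(r)$ is therefore also that of $\omega(r)\omega(C_k)$. So $rC_k\ne0$. $\square$

For $l\in\{k,k+1\}$, let $Y_l$ be the left $\mathcal M$-module with generators $e_J$, indexed by the $l$-subsets of $\{1,\dots,n\}$, and relations
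$$C_l\,e=0,\qquad e=(e_J)_J .$$
We grade $Y_l$ by giving the generators degree zero. The relations have positive degree, so $e\neq0$.

**Lemma 9.** *The kernel of $C_k$ on $Y_k$ is $Ke$. The kernel of $C_k$ on $Y_{k+1}$ is zero.*

*Proof.* We first describe $Y_l$ explicitly. The description is a module version of the descent basis of Foata and Han [FH].

Let $U$ and $V$ have bases $u_1,\dots,u_n$ and $v_1,\dots,v_n$. Identify the word $M_{i_1j_1}\cdots M_{i_dj_d}$ in the free algebra with
$$(u_{i_1}\otimes\dots\otimes u_{i_d})\otimes(v_{j_1}\otimes\dots\otimes v_{j_d}).$$
Write
$$\operatorname{alt}(i_1,\dots,i_m)=\sum_{\pi\in S_m}\operatorname{sgn}(\pi)\,u_{i_{\pi(1)}}\otimes\dots\otimes u_{i_{\pi(m)}}.$$
These tensors span a subspace $\mathrm{Alt}^m\subseteq U^{\otimes m}$ of dimension $\binom nm$. Let $Q=\operatorname{span}\{v\otimes v:v\in V\}$, the relation space of the exterior algebra $\Lambda V$.

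The relations (8) span $\mathrm{Alt}^2\otimes Q$. The minor with rows $I$ and columns $J=\{j_1<\dots<j_m\}$ is represented by $\operatorname{alt}(I)\otimes v_J$, where $v_J=v_{j_1}\otimes\dots\otimes v_{j_m}$.

Let $E$ be the vector space with basis $(e_J)$, and put $c=\sum_Jv_J\otimes e_J\in V^{\otimes l}\otimes E$. The degree $d$ part of $Y_l$ is the quotient of $U^{\otimes d}\otimes(V^{\otimes d}\otimes E)$ by the sum of the subspaces $U_p\otimes V_p$ for $1\le p<d$ and, if $d\ge l$, the subspace $U_*\otimes V_*$. Here
$$\begin{aligned}
U_p&=U^{\otimes(p-1)}\otimes\mathrm{Alt}^2\otimes U^{\otimes(d-p-1)},&\qquad V_p&=V^{\otimes(p-1)}\otimes Q\otimes V^{\otimes(d-p-1)}\otimes E,\\
U_*&=U^{\otimes(d-l)}\otimes\mathrm{Alt}^l,&V_*&=V^{\otimes(d-l)}\otimes c .
\end{aligned}$$

Cut a word $w\in\{1,\dots,n\}^d$ into its maximal strictly decreasing runs. Let $b_w$ be the tensor product of the tensors $\operatorname{alt}(\text{run})$, taken in order. Then $b_w$ is $u_{w_1}\otimes\dots\otimes u_{w_d}$ plus a combination of lexicographically smaller words. So the $b_w$ form a basis of $U^{\otimes d}$.

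If $w_p>w_{p+1}$, then $b_w\in U_p$. There are $n^{d-2}\binom n2=\dim U_p$ such words, so these $b_w$ form a basis of $U_p$. In the same way, the $n^{d-l}\binom nl$ vectors $b_w$ whose last run has length at least $l$ form a basis of $U_*$. Consequently
$$Y_l=\bigoplus_w b_w\otimes H_w ,\tag{9}$$
where $w$ ranges over words of all lengths. For $w$ of length $d$, the space $H_w$ is the quotient of $V^{\otimes d}\otimes E$ by all $V_p$ with $w_p>w_{p+1}$, and also by $V_*$ if the last run of $w$ has length at least $l$.

Let $\kappa$ be the word $(k,k-1,\dots,1)$. Since it ends in $1$, it is a maximal run of the concatenation $\kappa w$ for every $w$. So $b_{\kappa w}=b_\kappa\otimes b_w$. The row of $C_k$ indexed by $\{1,\dots,k\}$ therefore acts on columns by
$$(b_w\otimes h_J)_{|J|=k}\ \longmapsto\ \pm\, b_{\kappa w}\otimes\sum_{|J|=k}v_J\otimes h_J\qquad(h_J\in H_w).\tag{10}$$
Distinct words $w$ give distinct summands of (9) on the right. We can thus compute the kernel of this row one word at a time. Note that the $v_J$ with $|J|=k$ give a basis of $\Lambda^kV$.

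- If $w$ is nonempty, then $\kappa w$ and $w$ have the same last run. So $H_{\kappa w}=\Lambda^kV\otimes H_w$, and (10) is injective.
- If $w$ is empty and $l=k+1$, then $H_w=E$ and $H_\kappa=\Lambda^kV\otimes E$. Again (10) is injective.
- If $w$ is empty and $l=k$, then $H_w=E$ and $H_\kappa=(\Lambda^kV\otimes E)/Kc$. The kernel of (10) is $Ke$.

In the last case, $e$ is annihilated by every row of $C_k$. This proves both assertions. $\square$

**Proposition 10.** *There is an $\mathcal M$-module on which $C_k$ is bijective and $C_{k+1}$ is not injective.*

*Proof.* We iterate a universal extension, a device familiar from tilting theory [Bo]. Put $m=\binom nk$, and let $W$ be a module on which $C_k$ is injective. We claim that $W$ embeds in a module $W'$ such that $C_k$ is injective on $W'$ and $W^m\subseteq C_k(W')^m$.

Choose columns $z^s\in W^m$, for $s\in S$, whose classes form a $K$-basis of $W^m/C_kW^m$. Form $W'$ by adjoining to $W$ a column $e^s$ of $m$ free generators for each $s$, and imposing the relations $C_ke^s=z^s$.

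Every element of the submodule of relations is a finite sum
$$\sum_s r^s(C_ke^s-z^s),$$
where the $r^s$ are rows over $\mathcal M$. If this sum lies in $W$, then $r^sC_k=0$ for all $s$, so all $r^s$ vanish by Lemma 8. Thus $W$ embeds in $W'$. By construction,
$$W^m\subseteq C_k(W')^m\qquad\text{and}\qquad W'/W\cong\bigoplus_{s\in S}Y_k .$$

Suppose that $z\in(W')^m$ and $C_kz=0$. Lemma 9, applied to $W'/W$, gives $z=\sum_s\gamma_se^s+z_0$ with $\gamma_s\in K$ and $z_0\in W^m$. Then
$$\sum_s\gamma_sz^s+C_kz_0=0 .$$
By the choice of the $z^s$, all $\gamma_s$ vanish. Injectivity on $W$ then gives $z_0=0$. This proves the claim.

By Lemma 9 we may start with $W_0=Y_{k+1}$. Put $W_{d+1}=W_d'$ and $W_\infty=\bigcup_dW_d$. Then $C_k$ is bijective on $W_\infty$. The generators of $W_0$ form a nonzero column that is annihilated by $C_{k+1}$. $\square$

## 5. Proof of Theorem 2

If $\rho(M)<\lambda(M)$, Theorem 1 gives $(\rho(M),\lambda(M))=(1,2n-1)$. It remains to realize all the listed pairs.

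**Step 1: diagonal pairs, for ordinary Manin matrices.** For $k<n$, take $R=\operatorname{End}_K(W_\infty)$, with $W_\infty$ as in Proposition 10. Over $R$, the matrix $C_k$ is invertible and $C_{k+1}$ is not. By (7) this realizes $(k,k)$. Example 6 realizes $(n,n)$.

The exterior algebra is isomorphic to its opposite by the identity on generators. So an ordinary Manin matrix over $R$ is also one over $R^{\rm op}$. By (5), the example for $(k,k)$ then realizes $(2n-k,2n-k)$. We obtain $(k,k)$ for all $1\le k\le2n-1$.

**Step 2: the other pairs, for ordinary Manin matrices.** The identity matrix realizes $(1,2n-1)$. Over $L$, the compounds of $t_1I_n$ are $t_1^k$ times identity matrices. They are right invertible but not left invertible, so $t_1I_n$ realizes $(1,0)$. Likewise $s_1I_n$ realizes $(2n,2n-1)$.

Manin matrices $M'$ over $R'$ and $M''$ over $R''$ give a Manin matrix $M$ over $R'\times R''$, with
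$$\rho(M)=\max\big(\rho(M'),\rho(M'')\big),\qquad\lambda(M)=\min\big(\lambda(M'),\lambda(M'')\big).$$
Given a listed pair with $\lambda\le\rho$, let $M'$ realize $(\rho,\min(\rho,2n-1))$ and let $M''$ realize $(\max(\lambda,1),\lambda)$. Both have been constructed above, and $M$ realizes $(\rho,\lambda)$.

**Step 3: arbitrary parameters.** We use a twist, in the spirit of [AST] and of the "$1=q$" principle of [FH]. Let $\mathcal T$ be the quantum torus with invertible generators $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$, in which every $\alpha_i$ commutes with every $\beta_j$, and
$$\alpha_i\alpha_j=p_{ij}^{-1}\alpha_j\alpha_i,\qquad\beta_i\beta_j=q_{ij}\beta_j\beta_i\qquad(i<j).$$
The ordered Laurent monomials form a basis of $\mathcal T$. For an ordinary Manin matrix $M$ over $R$, put
$$\widetilde M_{ij}=\alpha_iM_{ij}\beta_j\in R\otimes\mathcal T .$$

In $\Lambda_{\mathbf p}\otimes R\otimes\mathcal T$, the elements $\xi_i=x_i\alpha_i$ square to zero and anticommute. They commute with $R$ and with the $\beta_j$. Since $M$ is Manin, the elements $\eta_j=\sum_i\xi_iM_{ij}$ also square to zero and anticommute. Hence the elements
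$$\eta_j\beta_j=\sum_ix_i\widetilde M_{ij}$$
satisfy the relations of $\Lambda_{\mathbf q}$. So $\widetilde M$ is $(\Lambda_{\mathbf p},\Lambda_{\mathbf q})$-Manin.

Multiplying these elements in increasing order gives
$$C_k(\widetilde M)_{IJ}=\alpha_I\,C_k(M)_{IJ}\,\beta_J ,$$
where $\alpha_I$ and $\beta_J$ are the increasing products. The three factors commute. So each $X_i(\widetilde M)$, including the transposed members, is obtained from $X_i(M)$ by multiplying on both sides by invertible diagonal matrices.

Finally, a matrix over $R$ that has a left or right inverse over $R\otimes\mathcal T$ has one over $R$: take the coefficient of $1\in\mathcal T$. Therefore $\widetilde M$ and $M$ have the same pair $(\rho,\lambda)$. $\square$

For Corollary 3, take a $q$-Manin matrix with $(\rho,\lambda)=(1,1)$. It is invertible, and $\det_qM=X_n$ is not left invertible. By Theorem 1(b), its inverse is not $q^{-1}$-Manin. An explicit instance is the twist, as in Step 3, of the direct sum of Example 7 with $I_{n-2}$.

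## 6. Two consequences

**Stably finite algebras.** Suppose that every one-sided invertible square matrix over $R$ is invertible, as holds when $R$ is Noetherian. For a multiparameter Manin matrix over $R$, a one-sided inverse of any single $X_i$ then implies all the conditions of Theorem 1(b). Indeed, $X_i$ is invertible. By Theorem 1(a), a neighbour of $X_i$ in the chain is one-sided invertible, and so it is invertible too.

**Manin's universal Hopf algebra.** For $S\subseteq\{1,\dots,2n-1\}$, let $\mathcal H_S$ be the universal algebra carrying a $q$-Manin matrix with $X_i$ invertible for all $i\in S$. Then the natural map
$$\mathcal H_S\to\mathcal H_{\{1,\dots,2n-1\}}$$
is an isomorphism if and only if $|S|\ge2$. For $|S|\ge2$, the two algebras have the same universal property by Theorem 1. For $|S|\le1$, some $X_i$ is not invertible over $\mathcal H_S$ by Theorem 2.

Over an algebraically closed field of characteristic zero, [BR, Theorem 1.1] presents the universal Hopf algebra coacting on quantum affine space by inverting the determinant and the generating matrix, which is $M^\top$ in our convention. So this Hopf algebra is obtained by inverting any two members of the chain, and inverting a single member never suffices.
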